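\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\rp}{\mathbb P}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}

\title{Prior mass and rates of posterior contraction\\ for series priors and log-concave priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The general contraction theorem of Agapiou, Dashti and Helin for $p$-exponential priors, $1\le p\le2$, has an extra term in its entropy bound, which can lead to polynomially suboptimal rates. We remove this term in every separable Banach space, and determine how far the resulting theorem extends. For random series with independent, identically distributed, symmetric unimodal coefficients, we give a necessary and sufficient condition on the coefficient law for the prior mass condition always to imply the entropy and remaining mass conditions. The condition holds for every $p\in(0,\infty)$ and fails for polynomial tails. We prove the same implication for arbitrary log-concave priors, without independence or symmetry, under a polynomial bound on the small ball exponent. For $1\le p\le 2$ we also find a concentration function that bounds shifted small ball probabilities from both sides, and so gives lower bounds on contraction rates. In density estimation, we deduce that $p$-exponential wavelet priors of matching regularity attain the minimax rate for every $p>0$, without truncation or rescaling.
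\end{abstract}

\section{Introduction}

Non-Gaussian priors on function spaces are used when the unknown is expected to be sparse or spatially inhomogeneous. The best known examples are the Besov priors of Lassas, Saksman and Siltanen \cite{LSS09}. These are random series whose coefficients have the $p$-exponential density $f_p(t)\propto\exp(-|t|^p/p)$. Agapiou, Dashti and Helin \cite{ADH} developed a contraction theory for them when $1\le p\le2$, modelled on the Gaussian theory of van der Vaart and van Zanten \cite{VZ08}. For $p<2$ it gives a weaker entropy bound than the Gaussian theory, and in the supremum norm this affects the rates.

Later work has dealt with this by changing the prior, the norm or the posterior. Giordano \cite{Gi23} obtained optimal rates in density estimation for Laplace priors that are rescaled or truncated according to the sample size. Dolmeta and Giordano \cite{DG26} use $L_1$-entropy in intensity estimation, because the available supremum norm bounds are too restrictive. Agapiou, Castillo and Egels \cite{ACE26} treat all $p>0$ in regression models. Their upper bounds concern tempered posteriors, which need no entropy condition \cite{BPY19}. In this paper we show that the entropy bound of Gaussian type is valid for all $p$-exponential priors in all norms, and for many other priors.

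\subsection{General posterior contraction theory}

Let $\mu$ be a prior on a separable Banach space $X$ and let $w_0$ be the true parameter. Suppose the norm controls the relevant statistical distances. The theory of Ghosal, Ghosh and van der Vaart \cite{GGV00} then gives contraction at rate $\epsilon_n$ from two ingredients. One is the prior mass condition
\begin{equation}\label{eq:mass}
\mu(w_0+\epsilon_nB_X)\ge e^{-n\epsilon_n^2}.
\end{equation}
The other is a sieve, that is, a set $X_n\subset X$ satisfying, for a large enough constant $D$,
\begin{equation}\label{eq:sieve}
\log N(L_1\epsilon_n,X_n)\lesssim n\epsilon_n^2,\qquad \mu(X\setminus X_n)\le e^{-Dn\epsilon_n^2}.
\end{equation}
Condition \eqref{eq:mass} concerns a single ball, whereas \eqref{eq:sieve} concerns nearly all of the prior. We ask for which priors the first implies the second.

\subsection{Gaussian and $p$-exponential concentration}

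For Gaussian priors the implication is the content of \cite[Theorem 2.1]{VZ08}. It rests on Borell's inequality and on the packing argument of Kuelbs and Li \cite{KL93}. Closely related results connect Gaussian small ball probabilities with quantization and with randomly centered balls \cite{DFMS03,DL05}.

Consider now the law $\mu$ of $\sum_\ell\xi_\ell x_\ell$, where the $\xi_\ell$ are independent with density $f_p$, $1\le p\le2$, and $(x_\ell)$ is a scaled Schauder basis. The concentration function of \cite{ADH} is
\begin{equation}\label{eq:oldphi}
\varphi_w(\epsilon)=\inf\Big\{\frac1p\sum_\ell|h_\ell|^p:\Big\|w-\sum_\ell h_\ell x_\ell\Big\|\le\epsilon\Big\}-\log\mu(\epsilon B_X).
\end{equation}
If $\varphi_{w_0}(\epsilon_n)\le n\epsilon_n^2$, then \cite[Theorem 3.1]{ADH} provides sets $X_n$ with the required mass and with
\begin{equation}\label{eq:old}
\log N(4\epsilon_n,X_n)\lesssim n\epsilon_n^2\vee f(\sqrt n\epsilon_n)\,g(\epsilon_n)^{1-p/2}.
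\end{equation}
Here $f$ and $g$ quantify how well series with $\ell_2$ coefficients are approximated in $X$ by series with $\ell_p$ coefficients. To our knowledge this has remained the best bound for general norms. Upper bounds on shifted small ball probabilities, and the lower bounds on contraction rates that they would give by Castillo's method \cite{Ca08}, were left open in \cite[Remarks 2.14 and 3.3]{ADH}.

\subsection{Our contribution}

In Section \ref{sec:props} we state the measure-theoretic results. Theorem \ref{thm:lc} bounds the probabilities of randomly centered balls under an arbitrary log-concave measure. Propositions \ref{prop:conc} and \ref{prop:cover} are dimension-free concentration and covering estimates for product measures that need not be log-concave. Theorem \ref{thm:two} gives two-sided estimates of shifted small ball probabilities for $1\le p\le2$.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. It shows that \eqref{eq:mass} implies \eqref{eq:sieve} for two classes of priors. The first consists of series priors with what we call tame coefficients, and includes all $p$-exponential priors with $0<p<\infty$. In particular, the second term in \eqref{eq:old} can always be deleted. The second consists of log-concave priors whose small ball exponent obeys a polynomial bound. Theorem \ref{thm:char} shows that, among symmetric unimodal coefficient laws, tameness is also necessary.

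Section \ref{sec:mod} derives contraction results for the usual, untempered posterior in density estimation and in the white noise model, with lower bounds in the latter. Section \ref{sec:C} computes the rates for wavelet priors in $C[0,1]$. All proofs are in the supplementary material that follows the references.

\subsection{Notation}

The space $(X,\norm\cdot)$ is a separable Banach space with closed unit ball $B_X$, and $B(x,r)=x+rB_X$. The least number of such balls of radius $\epsilon$ covering $A$ is $N(\epsilon,A)$. For a Borel probability measure $\mu$ on $X$, the small ball exponents are
\[
b_w(\epsilon)=-\log\mu(B(w,\epsilon)),\qquad b(\epsilon)=\inf_{w\in X}b_w(\epsilon)<\infty .
\]
Products and maxima of vectors in $\R^d$ are taken coordinatewise, and $|\cdot|$ is the Euclidean norm. We write $\KL$ for relative entropy and $\lesssim$ for inequality up to a constant factor.

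\section{Series measures, log-concave measures and their properties}\label{sec:props}

\subsection{Series measures}

A real random variable $\xi$ is \emph{symmetric unimodal} if its law is a mixture of an atom at zero and an even density that is non-increasing on $(0,\infty)$. By Khinchin's theorem, this means that $\xi$ has the law of $RU$, with $U$ uniform on $[-1,1]$ and $R\ge0$ independent of $U$. Throughout, $\xi$ is symmetric unimodal and not almost surely zero, and $T(t)=\rp(|\xi|>t)$.

\begin{definition}
A \emph{$\xi$-series measure} is the law of an almost surely convergent series $\sum_\ell\xi_\ell x_\ell$, where the $\xi_\ell$ are independent copies of $\xi$ and the $x_\ell\in X$ are arbitrary. It is \emph{$p$-exponential}, $0<p<\infty$, if $\xi$ has density $f_p$.
\end{definition}

\begin{definition}
We call $\xi$ \emph{tame} if
\begin{itemize}
\item[(T1)] $\E|\xi|^{-a}<\infty$ for some $a>0$;
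\item[(T2)] there is $\kappa>1$ such that $T(\kappa t)\le T(t)^2$ for all sufficiently large $t$.
\end{itemize}
\end{definition}

Every bounded density satisfies (T1). Condition (T2) holds if $\xi$ is bounded, or if $-\log T(t)$ is of order $t^p$ for some $p>0$. So uniform and $p$-exponential variables are tame, while Student variables are not. Condition (T2) is a tail analogue of the regular growth of moments, under which Lata{\l}a and Strzelecka \cite{LS18} compare weak and strong moments.

\subsection{Convexity}

A Borel probability measure $\mu$ on $X$ is \emph{log-concave} if $\mu(sA+(1-s)A')\ge\mu(A)^s\mu(A')^{1-s}$ for all compact $A,A'$ and $0<s<1$. For such a measure, the mass of the heaviest balls controls the mass of the ball around a typical point.

\begin{theorem}\label{thm:lc}
Let $\mu$ be log-concave. Let $s_1,s_2,\ldots>0$ and $r>2\sum_ks_k$, and put $\Phi=\sum_{k\ge1}2^{-k}b(s_k)$. Then for every $u>0$,
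\[
\mu\{x:\mu(B(x,r))\le u\}\le9\sqrt{u\,e^{\Phi}}.
\]
\end{theorem}

The proof averages a ball around a typical point with a heavy ball and counts overlaps. This step was suggested by the interpolation and resampling argument in Zhang's proof of the comparison of weak and strong moments for log-concave vectors \cite{Zh26}, which concerns linear functionals.

\subsection{Concentration and covering}

In this subsection $\xi$ is tame and scaled so that $T(1)=e^{-1}$, and $\bx=(\xi_1,\ldots,\xi_d)$. Define
\[
c(t)=\begin{cases}t^2,&|t|\le1,\\-\log T(|t|),&|t|>1,\end{cases}
\qquad
\cH_m=\Big\{h\in\R^d:\sum_ic(h_i)\le m\Big\}.
\]
The set $\cH_m$ takes the place of a ball in the reproducing kernel Hilbert space. In both propositions, $K\subset\R^d$ is closed, convex and symmetric, $m>0$, and $C$ depends only on the law of $\xi$.

\begin{proposition}\label{prop:conc}
If $\rp(\bx\in K)\ge e^{-m}$, then $\rp\big(\bx\notin C(K+\cH_{Cm})\big)\le e^{-m}$.
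\end{proposition}

\begin{proposition}\label{prop:cover}
If $\rp(\bx\in K)\ge e^{-m}$, then $\cH_m$ is covered by at most $e^{Cm}$ translates of $CK$.
\end{proposition}

Proposition \ref{prop:conc} requires no exponential moments. The convexity of $K$ and the freedom to dilate it make up for their absence.

\subsection{A two-sided concentration function}

Let $\mu$ be $p$-exponential with $1\le p\le2$. Put $c_p(t)=\min(t^2,|t|^p)$ and
\[
\tilde\varphi_w(\epsilon)=\inf\Big\{\sum_\ell c_p(h_\ell):\Big\|w-\sum_\ell h_\ell x_\ell\Big\|\le\epsilon\Big\}-\log\mu(\epsilon B_X),
\]
where the infimum is over finitely supported sequences $h$.

\begin{theorem}\label{thm:two}
There is $C$, depending only on $p$, such that for all $w\in X$ and $\epsilon>0$,
\[
C^{-1}\tilde\varphi_w(3\epsilon)\le-\log\mu(w+\epsilon B_X)\le C\tilde\varphi_w(\epsilon/2).
\]
\end{theorem}

\begin{remark}
For $p<2$ it is necessary to modify \eqref{eq:oldphi}: no bound $\varphi_w(L\epsilon)\le L(1+b_w(\epsilon))$ holds with $L$ depending only on $p$. To see this, equip $\R^d$ with the norm $d^{-1/2}|\sum u_\ell|+d^{-2}\sum|u_\ell|$. Let $(x_\ell)$ be the standard basis and $w=(L+1)d^{-1/2}(1,\ldots,1)$. By the central limit theorem, $b_w(1)$ stays bounded as $d\to\infty$. However, $\norm{h-w}\le L$ forces $\sum h_\ell\ge\sqrt d$, so that $\varphi_w(L)\ge d^{1-p/2}/p$.
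\end{remark}

\section{General contraction theorem}\label{sec:main}

The constants in our main result do not depend on the space, on the vectors $x_\ell$ or on $w_0$. It therefore applies equally to priors that vary with $n$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a Borel probability measure on $X$. Suppose that $n\epsilon_n^2\ge1$ and that \eqref{eq:mass} holds for some $w_0\in X$. Assume one of the following:
\begin{itemize}
\item[i)] $\mu$ is a $\xi$-series measure and $\xi$ is tame;
\item[ii)] $\mu$ is log-concave and, for some $\tau>0$, $b(\delta\epsilon_n)\le\delta^{-\tau}n\epsilon_n^2$ for all $0<\delta\le1$.
\end{itemize}
Then there are $L_1,L_2\geq 1$, depending only on the law of $\xi$ in case (i) and only on $\tau$ in case (ii), such that for every $D\ge1$ there is a Borel set $X_n\subset X$ with
\begin{align}
\log N(L_1\epsilon_n,X_n)&\le L_2Dn\epsilon_n^2,\label{eq:ent}\\
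\mu(X\setminus X_n)&\le\exp(-Dn\epsilon_n^2).\label{eq:rem}
\end{align}
One can take $L_1=4$ if $\mu$ is $p$-exponential with $1\le p\le2$, and $L_1=8$ in case (ii).
\end{theorem}

The hypothesis $\varphi_{w_0}(\epsilon_n)\le n\epsilon_n^2$ of \cite[Theorem 3.1]{ADH} implies \eqref{eq:mass} with center $0$. That theorem therefore holds with $n\epsilon_n^2$ alone on the right of \eqref{eq:old}. (If only $n\epsilon_n^2\ge a$ with $0<a<1$, replace $n$ by $n/a$.) The order of \eqref{eq:ent} cannot be improved in general, since covering a set of measure $1/2$ takes at least $e^{b(\epsilon)}/2$ balls of radius $\epsilon$.

For a fixed log-concave prior, the extra assumption in (ii) comes with any polynomial prior mass bound. Indeed, if $b_{w_0}(\epsilon)\le A\epsilon^{-\tau}$ for small $\epsilon$, then all the hypotheses hold for large $n$ with $\epsilon_n=(A/n)^{1/(2+\tau)}$. This covers dependent coefficients, such as those arising from group or fused penalties, and asymmetric convex constraints.

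We next show that case (i) cannot be extended to any other symmetric unimodal law. Say that $\mu$ has the \emph{sieve property} with constant $L\ge1$ if, for all $\epsilon>0$ and $m\ge1\vee b(\epsilon)$, some union of at most $e^{Lm}$ balls of radius $L\epsilon$ has measure at least $1-e^{-m}$.

\begin{theorem}\label{thm:char}
For symmetric unimodal $\xi$, the following are equivalent.
\begin{itemize}
\item[a)] $\xi$ is tame.
\item[b)] All $\xi$-series measures, on all separable Banach spaces, have the sieve property with a common constant.
\item[c)] Whenever $\gamma_\ell\ge0$ and $\gamma_\ell\xi_\ell\to0$ almost surely, the law of $(\gamma_\ell\xi_\ell)$ on the sequence space $c_0$ has the sieve property with some constant.
\end{itemize}
\end{theorem}

Theorem \ref{thm:char} is a statement about sieves. It does not assert that posteriors based on, say, Student coefficients contract slowly.

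\begin{remark}
We do not know whether the polynomial bound in case (ii) can be dropped for all log-concave measures. This question is close to the generalized dual Sudakov conjecture of Mendelson, Milman and Paouris \cite{MMP19}.
\end{remark}

\section{Posterior contraction for specific models}\label{sec:mod}

In this section the prior $\mu$ may depend on $n$. We assume that $\epsilon_n\to0$ and $n\epsilon_n^2\to\infty$. We also assume that the hypotheses of Theorem \ref{thm:main} hold at the true parameter $w_0$ for all large $n$, with the law of $\xi$, or the exponent $\tau$, fixed.

\subsection{Density estimation}

Let $X$ be the space of continuous functions on a compact metric space, with the supremum norm. Let $\nu$ be a finite nonzero Borel measure on that metric space, and put $\pi_w=e^w/\int e^wd\nu$. We observe an independent sample $Y_1,\ldots,Y_n$ from $\pi_{w_0}$ and give $w$ the prior $\mu$. The Hellinger distance is denoted by $d_H$.

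\begin{theorem}\label{thm:de}
For $M$ large enough, $\Pi_n(w:d_H(\pi_w,\pi_{w_0})>M\epsilon_n\mid Y_1,\ldots,Y_n)\to0$ in probability.
\end{theorem}

\subsection{White noise model}

Let $X=L_2[0,1]$. We observe $dY^{(n)}_t=w_0(t)dt+n^{-1/2}dB_t$, where $(B_t)$ is a Brownian motion.

\begin{theorem}\label{thm:wn}
For $M$ large enough, $\Pi_n(w:\norm{w-w_0}>M\epsilon_n\mid Y^{(n)})\to0$ in probability. If $\mu$ is $p$-exponential with $1\le p\le2$, there is $M_0=M_0(p)$ such that
\[
\Pi_n(w:\norm{w-w_0}\le\zeta_n\mid Y^{(n)})\to0
\]
in probability whenever $\tilde\varphi_{w_0}(3\zeta_n)\ge M_0n\epsilon_n^2$.
\end{theorem}

The second assertion extends the Gaussian lower bound of \cite{Ca08}. It applies to arbitrary $w_0$ and arbitrary $(x_\ell)$. A lower bound for $p\le1$, with polynomial scalings and a particular $w_0$, is given in \cite[Theorem 2]{ACE26}.

\section{The $C[0,1]$ setting}\label{sec:C}

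Let $\{\psi_{kl}:k\ge0,\ 1\le l\le2^k\}$ be a basis of continuous wavelets, as in \cite[Section 6]{ADH}. The property we use is
\begin{equation}\label{eq:wav}
\Big\|\sum_lu_l\psi_{kl}\Big\|_\infty\lesssim2^{k/2}\max_l|u_l|.
\end{equation}
We write $w_0\in B^\beta_{\infty\infty}$ if $w_0=\sum w_{kl}\psi_{kl}$ with $|w_{kl}|\lesssim2^{-k(\beta+1/2)}$. The \emph{$\alpha$-regular $p$-exponential prior} is the law of
\[
W=\sum_{k,l}2^{-k(\alpha+1/2)}\xi_{kl}\psi_{kl},
\]
where the $\xi_{kl}$ are independent with density $f_p$.

\begin{theorem}\label{thm:wav}
Let $p,\alpha,\beta\in(0,\infty)$ and $w_0\in B^\beta_{\infty\infty}$. In density estimation on $[0,1]$, the posterior based on the $\alpha$-regular $p$-exponential prior contracts in Hellinger distance at the rate
\[
\epsilon_n=\begin{cases}n^{-\frac{\beta}{1+2\beta+p(\alpha-\beta)}},&\alpha\ge\beta,\\ n^{-\frac\alpha{1+2\alpha}},&\alpha<\beta.\end{cases}
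\]
\end{theorem}

For $\alpha=\beta$ this is the minimax rate. By comparison, for $p=1$ and $\alpha=\beta=1$, \cite[Theorem 6.7]{ADH} gives $n^{-7/24}$ in place of $n^{-1/3}$, and for $p=1$ and $\alpha=\beta\le8^{-1/2}$ it gives no contraction. For $p=1$ and $\beta>1$, the minimax rate was obtained in \cite{Gi23} after truncating the series at a level depending on $n$. The prior in Theorem \ref{thm:wav} does not depend on $n$.

\newpage
\begin{center}\textbf{SUPPLEMENTARY MATERIAL}\end{center}
\appendix

\section{Proofs of Section \ref{sec:props}}

\subsection{Log-concave measures}

\begin{lemma}\label{lem:step}
Let $\mu$ be log-concave and $r,s,u>0$. Let $E$ be a Borel set with $\mu(E\cap B(x,r+2s))\le u$ for all $x\in E$. Then
\[
\int_E\mu(E\cap B(y,r))^{1/2}\,\mu(dy)\le u\,e^{b(s)/2}.
\]
\end{lemma}

\begin{proof}
The hypothesis passes to subsets of $E$. By inner regularity and monotone convergence we may therefore take $E$ compact. Fix $w\in X$ and consider the closed set
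\[
G=\{(y,z)\in E\times X:\text{ there is }x\in E\text{ with }\norm{x-y}\le r,\ \norm{2z-x-w}\le s\}.
\]
Its section at $y\in E$ is $\frac12(E\cap B(y,r))+\frac12B(w,s)$. By log-concavity and inner regularity, this section has measure at least $\mu(E\cap B(y,r))^{1/2}\mu(B(w,s))^{1/2}$.

Now fix $z$ with a nonempty section, and choose $x_0\in E$ with $\norm{2z-x_0-w}\le s$. If $(y,z)\in G$ with witness $x$, then $\norm{x-x_0}\le2s$, so $y\in E\cap B(x_0,r+2s)$. The section at $z$ thus has measure at most $u$. Compute $(\mu\otimes\mu)(G)$ in both orders and optimize over $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Let $E_0=\{x:\mu(B(x,r))\le u\}$ and $a=\mu(E_0)$. Suppose, for a contradiction, that $a^2>81ue^\Phi$. Put $u_0=u$, $r_0=r$ and, for $k\ge1$,
\begin{gather*}
r_k=r_{k-1}-2s_k,\qquad u_k=9^ka^{-2}e^{b(s_k)}u_{k-1}^2,\\
E_k=\{y\in E_{k-1}:\mu(E_{k-1}\cap B(y,r_k))\le u_k\}.
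\end{gather*}
For every $k\ge0$ and $x\in E_k$ we have $\mu(E_k\cap B(x,r_k))\le u_k$. Lemma \ref{lem:step} and Markov's inequality give
\[
\mu(E_{k-1}\setminus E_k)\le u_{k-1}e^{b(s_k)/2}u_k^{-1/2}=3^{-k}a.
\]
Hence $E_\infty=\bigcap_kE_k$ has measure at least $a/2$. On the other hand,
\[
2^{-k}\log u_k=\log u+\sum_{j=1}^k2^{-j}\big(j\log9-2\log a+b(s_j)\big)\longrightarrow\log\frac{81ue^\Phi}{a^2}<0,
\]
so $u_k\to0$. With $r_\infty=\lim r_k>0$, it follows that $\mu(E_\infty\cap B(y,r_\infty))=0$ for every $y\in E_\infty$. Countably many of these balls cover $E_\infty$, by separability. Thus $\mu(E_\infty)=0$, a contradiction.
\end{proof}

\subsection{Auxiliary inequalities}

The facts in this subsection are classical; see \cite{KL93} for the packing argument, \cite{Ka77} for comparisons of unimodal laws and \cite{KW92} for convex domination.

\begin{lemma}\label{lem:pack}
Let $Q$ be a probability measure and $K$ a closed convex symmetric set. If $Q(h+K)\ge e^{-a}$ for all $h\in A$, then $A$ is covered by at most $e^a$ translates of $2K$.
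\end{lemma}

\begin{proof}
A maximal family of disjoint sets $h_j+K$ with $h_j\in A$ has at most $e^a$ members, and the sets $h_j+2K$ cover $A$.
\end{proof}

From now on $U$ is uniform on $[-1,1]^d$. Let $K$ be a closed convex symmetric subset of a Banach space, and let $y_1,\ldots,y_d$ be vectors in that space. By the Brunn--Minkowski inequality,
\begin{equation}\label{eq:anderson}
x\mapsto\rp\Big(x+\sum_iU_iy_i\in K\Big)\quad\text{is even and log-concave.}
\end{equation}
In particular, this function is non-increasing along rays from the origin. For $K\subset\R^d$ and $r\in[0,\infty)^d$, put $P_K(r)=\rp(rU\in K)$.

\begin{lemma}\label{lem:box}
The function $P_K$ is non-increasing in each coordinate. For $r,s\in(0,\infty)^d$,
\[
P_K(r)\ge P_K(s)\prod_i\min(1,s_i/r_i),\qquad P_{2K}(r\vee s)\ge P_K(r)P_K(s).
\]
\end{lemma}

\begin{proof}
Monotonicity in $r_i$ follows from \eqref{eq:anderson} after conditioning on $U_i$. The box with half-sides $r\wedge s$ occupies the fraction $\prod_i\min(1,s_i/r_i)$ of the box with half-sides $r$, and $P_K(r\wedge s)\ge P_K(s)$. This gives the first inequality. For the second, let $I=\{i:r_i\ge s_i\}$. Then $(r\vee s)U$ is the sum of the independent vectors $r\one_IU$ and $s\one_{I^c}U$. By monotonicity they lie in $K$ with probabilities at least $P_K(r)$ and $P_K(s)$.
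\end{proof}

\begin{lemma}\label{lem:cx}
Let $Y$ be centered and $\eta$ symmetric. Suppose $A\ge1$ and $\rp(|Y|>s)\le A\,\rp(|\eta|>s)$ for all $s>0$. Then $\E\phi(Y)\le\E\phi(4A\eta)$ for every lower semicontinuous convex $\phi:\R\to[0,\infty]$.
\end{lemma}

\begin{proof}
Let $Y'$ be an independent copy of $Y$, and $\chi$ an independent Bernoulli variable of mean $1/(2A)$. By Jensen's inequality, $\E\phi(Y)\le\E\phi(2A\chi(Y-Y'))$. The variable $\chi(Y-Y')$ is symmetric, and its modulus is stochastically smaller than $2|\eta|$. It remains to note that $\phi(t)+\phi(-t)$ is non-decreasing in $|t|$.
\end{proof}

Finally, if $\nu$ has density $g$ with respect to a probability measure $\lambda$, then
\begin{equation}\label{eq:hell}
\KL(\nu\|\lambda)=\int j(g)\,d\lambda,\qquad j(g):=g\log g-g+1\ge(\sqrt g-1)^2.
\end{equation}
In particular, $\sqrt{\nu(A)}\ge\sqrt{\lambda(A)}-\sqrt{\KL(\nu\|\lambda)}$ for every measurable $A$.

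\subsection{Tame coefficients}

Here $\xi$ is tame, $T(1)=e^{-1}$ and $\rp(\bx\in K)\ge e^{-m}$. Constants depend only on the law of $\xi$, and $C$ may change from line to line. By (T1), $\xi$ has a density $f$, which we take even and non-increasing on $(0,\infty)$. Thus $T(|\xi|)$ is uniform on $(0,1)$, and for $0<v<1$ there is a unique $q(v)>0$ with $T(q(v))=v$. If (T2) holds for $t\ge t_0\ge1$, replacing $\kappa$ by $\kappa t_0$ gives
\begin{equation}\label{eq:tail}
T(\kappa t)\le T(t)^2\qquad(t\ge1).
\end{equation}
Hence $T(\kappa^k)\le\exp(-2^k)$, and $T$ decays faster than any power.

We prove Proposition \ref{prop:conc} in three steps. The first shows that a dilate of $K$ keeps its mass when the radii of the coordinates are frozen at typical values. It uses Marton's coordinatewise coupling \cite{Ma96} with two copies of the conditioned vector, in the spirit of Talagrand's control by several points \cite{Ta95}.

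\begin{lemma}\label{lem:radii}
Let $\rho_1,\ldots,\rho_d$ be independent copies of $1\vee|\xi|$. There is a constant $M\ge1$ such that $K_1=2MK$ satisfies $\E[-\log P_{K_1}(\rho)]\le Cm$. In particular, $\rp(U\in K_1)\ge e^{-Cm}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the law of the radius $R$ in Khinchin's representation of $\xi$. Since $R\ge|\xi|$, we have $\lambda((q(v),\infty))\ge v$ and $\E R^{-a}<\infty$. The probability measure $\nu(dr)=P_K(r)\lambda^{\otimes d}(dr)/\rp(\bx\in K)$ satisfies
\begin{equation}\label{eq:gibbs}
\KL(\nu\|\lambda^{\otimes d})+\int(-\log P_K)\,d\nu\le m,
\end{equation}
and both terms are nonnegative.

Let $V_1,\ldots,V_d$ be independent and uniform on $(0,1)$. We construct $R'$ and $R''$, both with law $\nu$, one coordinate at a time. Let $\nu_i'$ be the conditional law under $\nu$ of coordinate $i$, given that the earlier coordinates equal $R'_1,\ldots,R'_{i-1}$. Put $q_i'(v)=\inf\{t:\nu_i'((t,\infty))\le v\}$. Define $\nu_i''$ and $q_i''$ in the same way from $R''$. Set
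\[
R_i'=q_i'(V_i),\qquad R_i''=q_i''(1-V_i),\qquad\rho_i=1\vee q(V_i).
\]
Let $\Delta_i=\KL(\nu_i'\|\lambda)+\KL(\nu_i''\|\lambda)$. By the chain rule, $\sum_i\E\Delta_i\le2m$. Put
\[
v_0=9^{-4},\qquad M=\kappa^2\vee\frac{q(v_0)}{q(0.9)},\qquad\ell_i=\log^+\frac{\rho_i}{M(R_i'\vee R_i'')}.
\]
Write $\E_i$ for expectation given $V_1,\ldots,V_{i-1}$. We claim that
\begin{equation}\label{eq:claim}
\E_i\ell_i\le C\Delta_i.
\end{equation}

Suppose first that $\Delta_i>1/20$. The variational formula for relative entropy gives
\[
\E_i\ell_i\le\E\log\rho_i+\E_i\log^+(1/R_i')\le C+a^{-1}\big(\Delta_i+\log\E(1\vee R^{-a})\big)\le C\Delta_i.
\]

Suppose next that $\Delta_i\le1/20$. Since $\sqrt{0.9}-\sqrt{0.05}>\sqrt{0.5}$, \eqref{eq:hell} shows that $q_i'(1/2)$ and $q_i''(1/2)$ are at least $q(0.9)$. One of $V_i$ and $1-V_i$ is at most $1/2$, so
\[
M(R_i'\vee R_i'')\ge q(v_0)\ge1.
\]
Hence $\ell_i\le\log\rho_i$ always, and $\ell_i=0$ when $V_i\ge v_0$. For $\Delta_i^2\le v\le v_0$, \eqref{eq:hell} gives
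\[
\nu_i'\big((q(v^{1/4}),\infty)\big)\ge(v^{1/8}-v^{1/4})^2>v.
\]
Therefore $q_i'(v)\ge q(v^{1/4})\ge q(v)/\kappa^2$, where the last step uses \eqref{eq:tail} twice. So $\ell_i=0$ unless $V_i<\Delta_i^2$. By the Cauchy--Schwarz inequality, $\E_i\ell_i\le\Delta_i(\E\log^2\rho_i)^{1/2}$. This proves \eqref{eq:claim}.

By Lemma \ref{lem:box},
\[
P_{K_1}(\rho)=P_{2K}(\rho/M)\ge e^{-\sum_i\ell_i}P_K(R')P_K(R'').
\]
Take logarithms and use \eqref{eq:gibbs} and \eqref{eq:claim}. The last assertion follows from monotonicity, since $\rho_i\ge1$.
\end{proof}

The second step bounds a convex function that measures the distance to $K_1$. Define
\[
\hat c(t)=\int_0^{|t|}s\,(1\vee c(s))\,ds\in[0,\infty].
\]
This function is convex, lower semicontinuous and at least $t^2/2$. Since $c$ is non-decreasing on $[0,\infty)$,
\begin{equation}\label{eq:chat}
c(t/2)\le\hat c(t)\le t^2(1\vee c(t)).
\end{equation}
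Let $(\rho_i,\delta_i)$ be independent pairs, independent of $U$. Here $\rho_i$ is distributed as $1\vee|\xi|$, $\delta_i\in\{0,1\}$, and $\rp(\delta_i=1\mid\rho_i)=T(\rho_i)$. Put
\[
\zeta_i=\delta_i\rho_iU_i,\qquad\sigma^2=\E[\rho_1^2\mid\delta_1=0]\in[1,\infty).
\]
Up to constants, the tails of $\zeta_i$ are still as heavy as those of $\xi$. Indeed, for $s>0$ and $s'=1\vee2s$, \eqref{eq:tail} gives
\begin{equation}\label{eq:zeta}
\rp(|\zeta_i|>s)\ge\tfrac12\E\big[T(|\xi|)\one_{\{|\xi|>s'\}}\big]=\tfrac14T(s')^2\ge\frac{T(2\kappa s)}{4e^2}.
\end{equation}
Define
\[
F(x)=\min\Big\{\sum_i\hat c(h_i):x-2\sigma h\in K_1\Big\}.
\]
Since $K_1$ is closed and convex and $\hat c$ is coercive, the minimum is attained, and $F$ is convex and lower semicontinuous.

\begin{lemma}\label{lem:thin}
We have $\E F(\zeta)\le Cm$.
\end{lemma}

\begin{proof}
Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta95} implies that, for every closed convex $A\subset[-1,1]^d$,
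\[
\E\exp\big(\operatorname{dist}(U,A)^2/16\big)\le1/\rp(U\in A),
\]
where the distance is Euclidean. Let $U-t$ be the point of $\{u\in[-1,1]^d:\rho u\in K_1\}$ nearest to $U$. Then $t$ is a function of $(\rho,U)$ with $|t_i|\le2$. Applying the inequality given $\rho$, then Jensen's inequality and Lemma \ref{lem:radii}, we obtain $\E|t|^2\le Cm$.

Let $\cG$ be generated by the variables $\delta_i,\delta_i\rho_i,\delta_iU_i$, $i\le d$. Then $\E[\rho U\mid\cG]=\zeta$. Since $\rho U-\rho t$ lies in the closed convex set $K_1$,
\[
\zeta-2\sigma h\in K_1,\qquad\text{where }h=\frac1{2\sigma}\E[\rho t\mid\cG].
\]
Put $\theta_i=\E[t_i^2\mid\cG]\le4$. On $\{\delta_i=0\}$ we have $\E[\rho_i^2\mid\cG]=\sigma^2$, so $h_i^2\le\theta_i/4\le1$ and $\hat c(h_i)\le\theta_i$. On $\{\delta_i=1\}$ we have $h_i^2\le\rho_i^2\theta_i/4\le\rho_i^2$, so $\hat c(h_i)\le\rho_i^2c(\rho_i)\theta_i$. The variable $\delta_i\rho_i^2c(\rho_i)$ is $\cG$-measurable, and $\E[\delta_i\mid\rho,U]=T(\rho_i)$. Hence
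\[
\E\hat c(h_i)\le\E\big[\big(1+T(\rho_i)\rho_i^2c(\rho_i)\big)t_i^2\big]\le C\,\E t_i^2,
\]
because $r^2T(r)\log(1/T(r))\le r^2\sqrt{T(r)}$ is bounded. Sum over $i$.
\end{proof}

The third step shows that every set of probability at least $e^{-m}$ comes close to a dilate of $K$.

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Let $E\subset\R^d$ be a Borel set with $\rp(\bx\in E)\ge e^{-m}$. It suffices to show that $E$ meets $C(K+\cH_{Cm})$, for a constant $C$ not depending on $E$.

Let $Z$ have the law of $\bx$ given $\bx\in E$. Let $g_if$ be the conditional density of $Z_i$ given $Z_1,\ldots,Z_{i-1}$, and write $\E_i$ and $\rp_i$ for this conditioning. Put $\Delta_i=\int j(g_i)f$, so that $\sum_i\E\Delta_i\le m$. Let
\[
G_i=\{x:g_i(x)\le e^2T(|x|)^{-1/2}\},
\]
and decompose $Z=Y+v+H$ by
\[
v_i=\E_i[Z_i\one_{G_i}(Z_i)],\qquad Y_i=Z_i\one_{G_i}(Z_i)-v_i,\qquad H_i=Z_i\one_{G_i^c}(Z_i).
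\]

\emph{The term $H$.} For $x\notin G_i$ we have
\[
j(g_i(x))\ge1+g_i(x)\big(1-\tfrac12\log T(|x|)\big)\ge1+\tfrac12g_i(x)c(x).
\]
Therefore $\E_ic(H_i)\le2\Delta_i$.

\emph{The term $v$.} The definition of $G_i$ gives
\begin{equation}\label{eq:good}
\rp_i(|Z_i|\one_{G_i}(Z_i)>s)\le2e^2\sqrt{T(s)}.
\end{equation}
So $|v_i|\le C_0$ for a constant $C_0\ge1$. Put $\bar g_i=g_i\one_{G_i}$. Then $(\sqrt{\bar g_i}-1)^2\le j(g_i)$, by \eqref{eq:hell} on $G_i$ and because $j(g_i)\ge1$ off $G_i$. Since $v_i=\int x(\bar g_i-1)f$, the Cauchy--Schwarz inequality and \eqref{eq:good} give
\[
c(v_i/C_0)\le v_i^2\le\Delta_i\int2x^2(\bar g_i+1)f\le C\Delta_i.
\]

\emph{The term $Y$.} We have $\E_iY_i=0$. By \eqref{eq:good} and \eqref{eq:tail}, $\rp_i(|Y_i|>s)\le2e^2T(s/(2\kappa))$ for $s\ge2(C_0\vee\kappa)$. Hence $\rp_i(|Y_i|>s)\le CT(s/C)$ for all $s>0$. By \eqref{eq:zeta} and Lemma \ref{lem:cx}, there is a constant $C_1$ such that
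\[
\E_i\phi(Y_i/C_1)\le\E\phi(\zeta_i)
\]
for all lower semicontinuous convex $\phi\ge0$. Take $\zeta$ independent of $Z$ and replace $Y_i/C_1$ by $\zeta_i$ for $i=d,d-1,\ldots,1$ in turn. With Lemma \ref{lem:thin}, this yields $\E F(Y/C_1)\le\E F(\zeta)\le Cm$.

Adding the three bounds, we find a realization with $Z\in E$ and
\[
F(Y/C_1)+\sum_ic(v_i/C_0)+\sum_ic(H_i)\le Cm.
\]
By \eqref{eq:chat}, this realization lies in $C_1K_1+4\sigma C_1\cH_{Cm}+C_0\cH_{Cm}+\cH_{Cm}$. As $c(t)$ is non-decreasing in $|t|$, each $\cH_a$ is star-shaped and $\cH_a+\cH_a+\cH_a\subset3\cH_{3a}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
For $h\in\cH_m$ let $I=\{i:|h_i|>1\}$, $h'=h\one_{I^c}$ and $h''=h\one_I$. It suffices to cover the set of all $h'$ and the set of all $h''$ separately.

\emph{Small coordinates.} Let $Q$ be the product measure with marginal density $g(y)=\cos^2(\pi y/2)\one_{[-1,1]}(y)$. For $|s|\le1/4$ put $g_s(y)=\sqrt{g(y+s)g(y-s)}$. Then
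\[
\int g_s=1-\tfrac12\big\|\sqrt g(\cdot+s)-\sqrt g(\cdot-s)\big\|_{L_2}^2\ge1-\frac{\pi^2s^2}2\ge e^{-\pi^2s^2}.
\]
The function $g_s$ is even, log-concave and supported in $[-1,1]$. After normalization it is therefore a mixture of uniform densities on intervals $[-r,r]$ with $r\le1$. Let $t=h'/4$, so that $|t|^2\le m/16$. We use in turn the symmetry of $K_1$, the arithmetic-geometric mean inequality, and Lemmas \ref{lem:box} and \ref{lem:radii}:
\begin{align*}
Q(t+K_1)&=\int_{K_1}\frac12\Big(\prod_ig(y_i+t_i)+\prod_ig(y_i-t_i)\Big)dy\\
&\ge\int_{K_1}\prod_ig_{t_i}(y_i)\,dy\ge e^{-\pi^2|t|^2}\rp(U\in K_1)\ge e^{-Cm}.
\end{align*}
By Lemma \ref{lem:pack}, the vectors $h'$ are covered by $e^{Cm}$ translates of $8K_1$.

\emph{Large coordinates.} Since $f(s)\le T(s/2)/s$, the integral $\int_1^\infty\sqrt f$ is finite. For $s\ge1$ we have $T(s)\le2\sqrt{f(s)}\int_1^\infty\sqrt f$, so $f(s)\ge T(s)^2/C\ge e^{-Cc(s)}$. For $i\in I$ and $|u|\le1/2$ we have $f(h_i/2+u)\ge f(|h_i|)$. Therefore
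\begin{align*}
\rp(\bx\in h''/2+K_1+K)&\ge\rp(\bx\one_I\in h''/2+K_1)\,\rp(\bx\one_{I^c}\in K)\\
&\ge\Big(\prod_{i\in I}f(|h_i|)\Big)\rp(U\one_I/2\in K_1)\,\rp(\bx\one_{I^c}\in K)\ge e^{-Cm},
\end{align*}
again by Lemmas \ref{lem:box} and \ref{lem:radii}. Lemma \ref{lem:pack} completes the proof.
\end{proof}

\subsection{The case $1\le p\le2$}

Here $\xi$ has density $f_p$, and $\cH^p_r=\{h\in\R^d:\sum_ic_p(h_i)\le r\}$. Talagrand's inequality \cite[Theorem 2.4]{Ta94} (see also \cite[Proposition 2.15]{ADH}) states that
\[
\rp(\bx\in A)\,\rp(\bx\notin A+\sqrt rB_2+r^{1/p}B_p)\le e^{-r/k_p}
\]
for closed $A\subset\R^d$ and $r>0$. Here $B_p$ is the unit ball of $\ell_p^d$ and $k_p$ depends only on $p$. Since $c_p(s+t)\le4c_p(s)+4c_p(t)$, it follows that
\begin{equation}\label{eq:tal}
\rp(\bx\in A)\,\rp(\bx\notin A+\cH^p_{8k_pr})\le e^{-r}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $\bx$ be a finite or infinite sequence of independent copies of $\xi$. For every measurable $A$ and finitely supported $h$,
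\[
\rp(\bx\in A+h)\ge\rp(\bx\in A)^2\exp\Big(-C\sum_ic_p(h_i)\Big).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\rp(\bx\in A)^2\le\rp(\bx\in A+h)\prod_iJ(h_i)$, where
\[
J(t)=\int\frac{f_p(x)^2}{f_p(x+t)}dx=\E e^{\Lambda},\qquad\Lambda=\frac{|\xi+t|^p-|\xi|^p}p.
\]
Let $|t|\le1$. Then $|\Lambda|\le|t|(1+|\xi|)^{p-1}$. Since $\E e^{-\Lambda}=1$,
\[
J(t)-1=\E(e^\Lambda+e^{-\Lambda}-2)\le\E\Lambda^2e^{|\Lambda|}\le Ct^2.
\]
For $|t|>1$, the inequality $|x+t|^p\le\frac32|x|^p+C|t|^p$ gives $\log J(t)\le C|t|^p$.
\end{proof}

For any series measure, write $W=\sum_\ell\xi_\ell x_\ell$ and $W_d=\sum_{\ell\le d}\xi_\ell x_\ell$, and put $Sh=\sum h_\ell x_\ell$ for finitely supported $h$. Conditioning on $W-W_d$ and on the radii in Khinchin's representation, we obtain from \eqref{eq:anderson} that
\begin{equation}\label{eq:trunc}
\rp(\norm{W_d}\le\epsilon)\ge\mu(B(w,\epsilon))\qquad\text{for all }d,w,\epsilon.
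\end{equation}
Letting $d\to\infty$ gives $b_0(\epsilon)\le b_w(\epsilon)$, since balls are closed.

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $\norm{Sh-w}\le\epsilon/2$, then $B(w,\epsilon)\supset B(Sh,\epsilon/2)$. Lemma \ref{lem:shift} gives $b_w(\epsilon)\le2b_0(\epsilon/2)+C\sum c_p(h_\ell)$, which proves the right inequality.

For the left inequality, assume $b_w(\epsilon)<\infty$ and let $m>b_w(\epsilon)$. For large $d$, both
\[
A_0=\{u\in\R^d:\norm{Su}\le\epsilon\}\quad\text{and}\quad A_1=\{u\in\R^d:\norm{Su-w}\le2\epsilon\}
\]
have probability greater than $e^{-m}$. By \eqref{eq:tal} with $r=2m$, the set $A_1$ meets $A_0+\cH^p_{16k_pm}$. So there is $h$ with $\norm{Sh-w}\le3\epsilon$ and $\sum c_p(h_\ell)\le16k_pm$. Also $b_0(3\epsilon)\le m$. Let $m$ decrease to $b_w(\epsilon)$.
\end{proof}

\section{Proofs of Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
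Put $\epsilon=\epsilon_n$ and $m=Dn\epsilon_n^2\ge1$.

\emph{Case (i).} Rescaling $\xi$ and the $x_\ell$, we may assume $T(1)=e^{-1}$. Choose $d$ with $\rp(\norm{W-W_d}>\epsilon)\le e^{-2m}$, and let $K=\{u\in\R^d:\norm{Su}\le\epsilon\}$. By \eqref{eq:trunc}, $\rp(\bx\in K)\ge e^{-m}$. Proposition \ref{prop:conc}, applied with $2m$, shows that $\bx\in C(K+\cH_{2Cm})$ outside an event of probability at most $e^{-2m}$. By Proposition \ref{prop:cover}, this set is covered by at most $e^{C'm}$ translates $u_j+C'K$. Let $X_n$ be the union of the balls $B(Su_j,(C'+1)\epsilon)$. Then \eqref{eq:ent} holds, and $\mu(X\setminus X_n)\le2e^{-2m}\le e^{-m}$.

If $\xi$ has density $f_p$ with $1\le p\le2$, take $d$ and $K$ in the same way, without rescaling. By \eqref{eq:tal}, $\bx\in K+\cH^p_{24k_pm}$ outside an event of probability at most $e^{-2m}$. By Lemmas \ref{lem:shift} and \ref{lem:pack}, this set is covered by at most $e^{Cm}$ translates of $3K$. The construction above then gives $L_1=4$.

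\emph{Case (ii).} Apply Theorem \ref{thm:lc} with $s_k=\epsilon/k^2$ and $r=4\epsilon>2\sum s_k$. Here $\Phi\le m\sum_k2^{-k}k^{2\tau}$. Let $u=e^{-\Phi-2m}/81$ and
\[
X_n=\{x:\mu(B(x,4\epsilon))>u\}.
\]
Then $\mu(X\setminus X_n)\le e^{-m}$. By Lemma \ref{lem:pack}, $\log N(8\epsilon,X_n)\le\Phi+2m+\log81$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Since $b=b_0$ for series measures, Theorem \ref{thm:main} shows that (a) implies (b). Clearly (b) implies (c). Assume (c).

\emph{One coordinate.} Take $\gamma=(1,0,0,\ldots)$, with sieve constant $L$. Among sets of given Lebesgue measure, a centered interval has the largest probability under the law of $\xi$. Hence, for $m\ge1$,
\begin{equation}\label{eq:oned}
\rp(|\xi|\le\epsilon)\ge e^{-m}\quad\Longrightarrow\quad T(L\epsilon e^{Lm})\le e^{-m}.
\end{equation}
Fix $s>0$ with $T(s)>0$. For large $m$, the conclusion of \eqref{eq:oned} is false at $\epsilon=se^{-Lm}/L$. So $\rp(|\xi|\le\epsilon)\lesssim\epsilon^{1/L}$ as $\epsilon\to0$, which gives (T1). Applying \eqref{eq:oned} with a fixed large $\epsilon$ also shows that
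\begin{equation}\label{eq:poly}
T(t)\lesssim t^{-1/L}\qquad(t\to\infty).
\end{equation}

\emph{Construction of a counterexample.} Suppose (T2) fails. Then $T$ is everywhere positive. For each integer $j\ge1$ there is $t_j$ with
\[
u_j:=-\log T(t_j)\ge j,\qquad T(3jt_j)\ge T(t_j)^{1+1/j}.
\]
Otherwise the reverse of the second inequality would hold for all large $t$, and iterating it $j$ times would give (T2).

We build $\gamma$ from consecutive blocks, where block $j$ has $N_j$ entries equal to $\epsilon_j/t_j$. Put $\epsilon_0=1$ and suppose that the first $j-1$ blocks are chosen. By unimodality, $\rp(|\xi|\le x)\gtrsim x\wedge1$. So there is $A_j\ge1$ such that, for every $\epsilon\le1/2$, all coordinates in those blocks have modulus at most $\epsilon$ with probability at least $\epsilon^{A_j}$. Set
\[
k_j=\lceil A_j\log(1/\epsilon_j)\rceil,\qquad N_j=k_j\lceil e^{u_j}\rceil,
\]
with $\epsilon_j\le\epsilon_{j-1}/2$ so small that
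\begin{equation}\label{eq:later}
N_jT(t_j\epsilon_{j-1}/\epsilon_j)\le2^{-j}.
\end{equation}
This is possible by \eqref{eq:poly}, because $N_j$ grows only logarithmically in $1/\epsilon_j$. By \eqref{eq:later} and the Borel--Cantelli lemma, $\gamma_\ell\xi_\ell\to0$ almost surely. Let $\mu$ be the resulting measure on $c_0$, and suppose that it has the sieve property with constant $L'$.

\emph{The contradiction.} Fix $j\ge16L'$ and drop the index from $u_j,k_j,N_j,\epsilon_j$. The probability that all coordinates have modulus at most $\epsilon$ is at least $e^{-k}$ for the earlier blocks, at least $(1-e^{-u})^N\ge e^{-4k}$ for block $j$, and at least $1/2$ for the later blocks. Hence $b(\epsilon)\le6k$, and the sieve property applies with $m=8uk/j\ge8k$.

For a $k$-element subset $I$ of block $j$, let $E_I$ be the set of sequences whose coordinates have modulus greater than $3j\epsilon$ on $I$ and at most $\epsilon$ elsewhere. There are $\binom Nk\ge e^{uk}$ such sets, and
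\[
\mu(E_I)\ge e^{-(1+1/j)uk-6k}.
\]
Points of different sets $E_I$ are more than $2j\epsilon$ apart, so a ball of radius $L'\epsilon$ meets at most one of these sets. Moreover $e^{L'm}\le e^{uk/2}\le e^{uk}/2$. A union of at most $e^{L'm}$ such balls therefore misses at least $e^{uk}/2$ of the sets $E_I$. Their total measure is at least
\[
\tfrac12e^{-uk/j-6k}\ge\tfrac12e^{-7uk/j}>e^{-m}.
\]
This contradicts the sieve property, and (T2) follows.
\end{proof}

\section{Proofs of Sections \ref{sec:mod} and \ref{sec:C}}

\begin{proof}[Proof of Theorem \ref{thm:de}]
We use two known results. First, by \cite[Lemma 3.1]{VZ08} there is $C_0\ge1$ such that, whenever $\norm{v-w}\le1$, each of
\[
d_H^2(\pi_v,\pi_w),\qquad\int\pi_v\log\frac{\pi_v}{\pi_w}\,d\nu,\qquad\int\pi_v\log^2\frac{\pi_v}{\pi_w}\,d\nu
\]
is at most $C_0^2\norm{v-w}^2$. Second, let $\bar\epsilon_n\to0$ and $n\bar\epsilon_n^2\to\infty$. By \cite[Theorem 2.1]{GV01}, the posterior mass outside the Hellinger ball of radius $M\bar\epsilon_n$ around the truth tends to zero in probability, for large $M$, under the following two conditions.
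\begin{itemize}
\item The prior gives mass at least $e^{-n\bar\epsilon_n^2}$ to the set of $w$ for which both integrals above, with $v=w_0$, are at most $\bar\epsilon_n^2$.
\item A set of prior mass at least $1-e^{-5n\bar\epsilon_n^2}$ is covered by $e^{O(n\bar\epsilon_n^2)}$ Hellinger balls of radius $\bar\epsilon_n/3$.
\end{itemize}
Take $\bar\epsilon_n=3C_0L_1\epsilon_n$. The first condition follows from \eqref{eq:mass}. The second follows from Theorem \ref{thm:main} with $D=5(3C_0L_1)^2$, a legitimate choice because $L_1$ does not depend on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wn}]
We follow the standard testing argument. Put $m=n\epsilon_n^2$, and let $\Lambda(w)$ be the likelihood ratio of $w$ to $w_0$. Jensen's inequality on $B(w_0,\epsilon_n)$ and \eqref{eq:mass} give $\int\Lambda\,d\mu\ge\exp(Z-3m/2)$, where $Z$ is centered normal with variance at most $m$. So $\int\Lambda\,d\mu\ge e^{-2m}$ with probability tending to one. By Fubini's theorem, sets of prior mass at most $e^{-3m}$ have posterior mass tending to zero in probability. Together with Theorem \ref{thm:two}, this proves the lower bound. It also disposes of $X\setminus X_n$, where $X_n$ is given by Theorem \ref{thm:main} with $D=3$.

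Cover $X_n$ by at most $e^{3L_2m}$ balls $B(v,L_1\epsilon_n)$, and let $M\ge5L_1$. If such a ball meets $\{w:\norm{w-w_0}>M\epsilon_n\}$, then $a=\norm{v-w_0}\ge(M-L_1)\epsilon_n$. The statistic
\[
a^{-1}\int(v-w_0)\,(dY^{(n)}_t-w_0\,dt)
\]
is normal with variance $1/n$. Its mean is zero at $w_0$ and at least $3a/4$ on the ball. The test that rejects when it exceeds $a/2$ has both error probabilities at most $e^{-na^2/32}$. For large $M$, the maximum $\chi$ of these tests has both error probabilities at most $e^{-3m}$. Thus $\E\chi\to0$, and
\[
\E\Big[(1-\chi)\int_{X_n\setminus B(w_0,M\epsilon_n)}\Lambda\,d\mu\Big]\le e^{-3m}.
\]
Dividing by the lower bound $e^{-2m}$ on $\int\Lambda\,d\mu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wav}]
The series defining $W$ converges uniformly almost surely, by \eqref{eq:wav} and the Borel--Cantelli lemma. Put $s=\alpha\wedge\beta$ and $v_{kl}=2^{k(\alpha+1/2)}w_{kl}$, so that $|v_{kl}|\lesssim2^{k(\alpha-\beta)}$. For an integer $J\ge1$, consider the event that
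\[
|\xi_{kl}-v_{kl}|\le2^{-(\alpha+1)(J-k)}\quad(k\le J),\qquad|\xi_{kl}|\le2^{\alpha(k-J)/2}\quad(k>J).
\]
On this event, \eqref{eq:wav} gives
\[
\norm{W-w_0}_\infty\lesssim\sum_k2^{-\alpha k}\max_l|\xi_{kl}-v_{kl}|\lesssim2^{-\alpha J}+2^{-\beta J}\lesssim2^{-sJ}.
\]
We have $\rp(|\xi-v|\le t)\ge2tf_p(|v|+1)$ for $t\le1$, and $-\log(1-T(t))\lesssim T(t)$ for $t\ge1$. By independence, minus the logarithm of the probability of the event is at most a constant times
\[
\sum_{k\le J}2^k\big(1+J-k+2^{p(\alpha-s)J}\big)+\sum_{k>J}2^kT(2^{\alpha(k-J)/2})\lesssim2^{J(1+p(\alpha-s))}.
\]
Hence $b_{w_0}(\epsilon)\lesssim\epsilon^{-(1+p(\alpha-s))/s}$ as $\epsilon\to0$. So \eqref{eq:mass} holds for a large multiple of $n^{-s/(1+2s+p(\alpha-s))}$, which is the stated rate. Since $\xi$ is tame, Theorem \ref{thm:de} applies.
\end{proof}

\end{document}
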